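\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spec}{\textup{Spec}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Map}{\textup{Map}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Ker}{\textup{Ker}}
\newcommand{\id}{\textup{id}}
\newcommand{\pr}{\textup{pr}}
\newcommand{\Yext}{\textup{YExt}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\title{Splitting families by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha$ be a Galois cohomology class of degree $n \geq 2$ over a field $k$, with finite coefficients. Demarche and Florence proved that the vanishing of $\alpha$ over extensions of $k$ is detected by rational points on an increasing union of smooth geometrically integral $k$-varieties, and on a single such variety if $n=2$. We give a short proof of their theorem. It replaces their study of Yoneda extensions by dimension shifting in the cohomology of a finite group, together with Cayley's theorem.
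\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, let $A$ be a finite Galois module, and let $\alpha \in H^n(k,A)$. One would like to recognize geometrically the extensions $l/k$ over which $\alpha$ vanishes. For a Brauer class, they are the fields over which a Severi--Brauer variety has a point. Krashen \cite{Kra} built a smooth variety with this property for any class of degree $2$ with coefficients in a group of multiplicative type. For symbols modulo a prime $p$, Rost's norm varieties play a similar role, up to extensions of degree prime to $p$ (see \cite{SJ}). To treat arbitrary classes, Demarche and Florence \cite{DF} allowed countably many varieties. Our purpose is to give a simpler proof of their result, in the following form.

\begin{theorem}[Theorem \ref{thm two} and Theorem \ref{thm general}] \label{thm main}
Let $A$ be a finite discrete module over the absolute Galois group of $k$. Let $n \geq 2$ and $\alpha \in H^n(k,A)$.
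\begin{itemize}
\item There are smooth, affine, geometrically integral $k$-varieties $X_i$, $i \in \N$, and closed embeddings $X_i \to X_{i+1}$, with the following property. For every field extension $l/k$, the restriction $\alpha_l \in H^n(l,A)$ is zero exactly when some $X_i$ has an $l$-point.
\item When $n=2$, one such variety suffices.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 0.1]{DF}, where $l$ is infinite and the order of $A$ is invertible in $k$. We also recover the versions for Yoneda extensions, \cite[Theorems 4.1 and 5.7]{DF}; see Corollary \ref{cor ext}.

We keep the plan of \cite{DF}: express the vanishing of $\alpha_l$ by lifting problems for finite groups, then attach a variety to each problem. The second step is known, and Section \ref{sec lifting} gives both its sources and a direct proof. The simplification is in the first step. In \cite{DF}, which has the only earlier proof for $n \geq 3$ that we know of, the finite groups are automorphism groups of diagrams that trivialize a Yoneda $n$-extension. This requires a minimal representative of the extension, reductions to injective, free and standard diagrams, and a uniqueness statement for these diagrams. Here, if $\alpha$ comes from a finite Galois group $G$, we pull it back to $G \times \Sym_m$, shift it down to degree $2$, and take the corresponding group extension (Lemmas \ref{lem shift} and \ref{lem universal}).

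The only input from field theory, beyond Galois theory itself, is the normal basis theorem.

\section{Notation and conventions.} \label{sec notation}

For a field $l$, we write $l^s$ for a separable closure and $\Gamma_l := \Gal(l^s/l)$. For each extension $l/k$ we fix a $k$-embedding $k^s \to l^s$, hence a homomorphism $\Gamma_l \to \Gamma_k$. Homomorphisms of profinite groups are continuous, and modules are discrete. The symmetric group on $m$ letters is $\Sym_m$.

\subsection{Group cohomology.}

Let $Q$ be a finite group, $M$ a finite $Q$-module and $b \in H^n(Q,M)$. Let $\Pi$ be a profinite group. A homomorphism $f : \Pi \to Q$ \textit{kills} $b$ if $f^*b=0$ in $H^n(\Pi,M)$. Given a homomorphism $\pi : E \to Q$, a \textit{lift} of $f$ to $E$ is a homomorphism $r : \Pi \to E$ with $\pi \circ r = f$. We use two textbook facts.

\begin{itemize}
\item[(a)] For a finite $\Pi$-module $M$, one has $H^n(\Pi,M) = \varinjlim H^n(\Pi/N,M)$, where $N$ runs through the open normal subgroups acting trivially on $M$ (see \cite[I.2.2]{SerCG}).
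\item[(b)] If $n=2$ and $1 \to M \to E \to Q \to 1$ is the extension with class $b$, then $f$ lifts to $E$ if and only if $f$ kills $b$ (cf. \cite{Hoe}). Indeed, write $E = M \times Q$, with the group law given by a cocycle $c$. Then $\sigma \mapsto (x(\sigma), f(\sigma))$ is a homomorphism if and only if $f^*c = -dx$.
\end{itemize}

\subsection{The class $\alpha$.}

Let $A$, $n$ and $\alpha$ be as in Theorem \ref{thm main}. By (a), there is a finite Galois extension $K/k$ inside $k^s$, with group $G$, such that $A$ is a $G$-module and $\alpha$ is the inflation of a class
$$a \in H^n(G,A).$$
We fix $K$ and $a$. For an extension $l/k$, let $\rho_l$ be the composite $\Gamma_l \to \Gamma_k \to G$. It need not be surjective. We have $\alpha_l = \rho_l^* a$.

\subsection{Splitting families.}

We use the vocabulary of \cite{DF}, except that finite fields $l$ are allowed. A sequence $(X_i)_{i \in \N}$ of $k$-varieties is a \textit{splitting family} for $\alpha$ if, for all extensions $l/k$,
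$$\alpha_l = 0 \iff X_i(l) \neq \emptyset \text{ for some } i.$$
It is an \textit{ind-variety} if it comes with closed embeddings $X_i \to X_{i+1}$. A single variety satisfying this equivalence is a \textit{splitting variety}.

\section{Lifting varieties for finite groups.} \label{sec lifting}

Let $\varphi : H \to G$ be a surjection of finite groups. In this section, we attach to $\varphi$ a variety whose $l$-points detect whether $\rho_l$ lifts to $H$. It is a special case of the lifting variety of \cite[Section 2]{DF}, and a variant of an earlier construction of P\'al and Schlank \cite[Section 9]{PS} (see also \cite[Section 2]{HW}). The use of the units of a group algebra and of normal bases is due to Serre \cite[VI.8]{SerGA}. Its advantage here is that it is functorial in $H$.

Let $U_H$ be the $k$-group of units of the algebra $k[H]$. It is the non-empty open subset of the affine space $k[H]$ where the determinant of left multiplication is invertible. Let $H$ act on the right on
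$$Y_\varphi := U_H \times_k \Spec(K), \qquad (u,p) \cdot h := (uh, \, p \circ \varphi(h)).$$
This is a free action of a finite group on a smooth affine $k$-scheme. Hence the quotient
$$X_\varphi := Y_\varphi / H$$
is an affine $k$-scheme of finite type, and $Y_\varphi \to X_\varphi$ is an $H$-torsor, in particular finite, \'etale and surjective (see \cite[Expos\'e V, \S\S 1--2]{SGA}).

\begin{proposition} \label{prop lifting}
The scheme $X_\varphi$ is smooth and geometrically integral. For any extension $l/k$, it has an $l$-point if and only if $\rho_l$ lifts to $H$.
\end{proposition}

\begin{proof}
Smoothness descends from $Y_\varphi$. Let $\iota$ be the given embedding of $K$ in $l^s$. As $\varphi$ is onto, $H$ permutes the $k$-embeddings $K \to l^s$ transitively. So, over $l^s$, the geometrically irreducible variety $U_H \times \{\iota\}$ maps onto $X_\varphi$. Taking $l=k$ proves the first assertion.

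We have $X_\varphi(l^s) = Y_\varphi(l^s)/H$, so the $l$-points of $X_\varphi$ are the $\Gamma_l$-stable $H$-orbits in $Y_\varphi(l^s)$. Each orbit contains a point $(u,\iota)$ with $u \in l^s[H]^\times$. An element $\sigma \in \Gamma_l$ sends this point to $(\sigma(u), \iota \circ \rho_l(\sigma))$, where $\sigma$ acts on the coefficients of $u$. Thus the orbit is stable if and only if there is a map $r : \Gamma_l \to H$ such that
\begin{equation} \label{eq point}
\varphi \circ r = \rho_l \quad \text{and} \quad \sigma(u) = u \, r(\sigma) \quad \text{for all } \sigma \in \Gamma_l.
\end{equation}
Such a map $r(\sigma) = u^{-1}\sigma(u)$ is continuous. It is a homomorphism because $\Gamma_l$ fixes the elements of $H$. So an $l$-point gives a lift of $\rho_l$.

Conversely, let $r$ be a lift of $\rho_l$. Let $L$ be the fixed field of $\Ker(r)$, and use $r$ to identify $D := \Gal(L/l)$ with a subgroup of $H$. Choose a normal basis $(\tau(\theta))_{\tau \in D}$ of $L/l$, and put
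$$u := \sum_{\tau \in D} \tau(\theta) \cdot \tau^{-1} \in L[D].$$
For $\sigma \in D$, reindexing the sum gives $u\sigma = \sum_\tau \sigma\tau(\theta) \cdot \tau^{-1} = \sigma(u)$. The matrix $(\sigma\tau(\theta))_{\sigma,\tau \in D}$ is invertible, by the linear independence of field automorphisms. Left multiplication by $u$ on $L[D]$ is therefore bijective. So $u$ is a unit satisfying \eqref{eq point}, and $X_\varphi(l) \neq \emptyset$.
\end{proof}

\begin{lemma} \label{lem closed}
Suppose that $H$ is a subgroup of a finite group $H'$, and that $\varphi$ extends to a homomorphism $\varphi' : H' \to G$. Then the natural morphism $X_\varphi \to X_{\varphi'}$ is a closed embedding.
\end{lemma}

\begin{proof}
Since $k[H']$ is free over $k[H]$, the determinant defining $U_{H'}$ restricts on $k[H]$ to a power of the one defining $U_H$. So $U_H$ is closed in $U_{H'}$, and $Y_\varphi$ is closed in $Y_{\varphi'}$. The points of a translate $U_H h'$ are non-zero and supported on the coset $Hh'$. Hence the translates $Y_\varphi \cdot h'$, for $h' \in H \backslash H'$, are pairwise disjoint. Their union $Z$ is an $H'$-stable closed subscheme of $Y_{\varphi'}$. It descends along the torsor $Y_{\varphi'} \to X_{\varphi'}$ to a closed subscheme of $X_{\varphi'}$, namely $Z/H' = Y_\varphi/H$.
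\end{proof}

\section{Killing cohomology classes of finite groups.}

The next lemma is the key point of the proof.

\begin{lemma} \label{lem shift}
Let $Q$ be a finite group, $M$ a finite $Q$-module and $b \in H^n(Q,M)$, with $n \geq 2$. There is a surjection of finite groups $\pi : E \to Q$ such that
\begin{itemize}
\item $\pi$ kills $b$;
\item for every subgroup $S \subset Q$ with $b|_S = 0$, the inclusion $S \to Q$ lifts to $E$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $n$. If $n=2$, let $E$ be the extension of $Q$ by $M$ with class $b$. Both claims follow from (b), applied to $\pi$ and to the inclusion of $S$.

Let $n \geq 3$. Embed $M$ in the coinduced module $I := \Map(Q,M)$, on which $Q$ acts by right translation, by sending $x$ to $(q \mapsto qx)$. For every subgroup $S \subset Q$, the $S$-module $I$ is a product of copies of $\Map(S,M)$, so it has no cohomology in positive degrees. The connecting map
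$$\delta : H^{n-1}(S, I/M) \longrightarrow H^n(S,M)$$
is thus bijective for every $S$. Write $b = \delta b'$ with $b' \in H^{n-1}(Q,I/M)$, and let $\pi$ be the surjection given by induction for $b'$. Then $\pi^* b = \delta (\pi^* b') = 0$. If $b|_S = 0$, then $b'|_S = 0$ by the injectivity of $\delta$, so the inclusion of $S$ lifts to $E$.
\end{proof}

\section{Splitting varieties in degree $2$}

\begin{theorem} \label{thm two}
If $n=2$, then $\alpha$ has a smooth, affine, geometrically integral splitting variety.
\end{theorem}

\begin{proof}
Let $\varphi : H \to G$ be the extension of $G$ by $A$ with class $a$. By (b), $\alpha_l = \rho_l^*a$ is zero if and only if $\rho_l$ lifts to $H$. By Proposition \ref{prop lifting}, $X_\varphi$ has the required properties.
\end{proof}

\begin{remark}
Smooth splitting varieties in degree $2$ go back to Krashen \cite{Kra}. The argument above only combines the classical obstruction (b) with the construction of \cite{PS} and \cite{DF}, and we claim no novelty for it.
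\end{remark}

\section{Splitting families in arbitrary degree}

We return to an arbitrary $n \geq 2$. If $\alpha_l=0$, then by (a) the map $\rho_l$ factors through a homomorphism of finite groups $S \to G$ that kills $a$. To get geometrically integral varieties, we must enlarge these homomorphisms to surjections that still kill $a$. To get an ind-variety, we must arrange the surjections in a chain. The following lemma does both.

\begin{lemma} \label{lem universal}
For every $m \geq 1$, there is a surjection of finite groups $\varphi_m : E_m \to G$ such that
\begin{itemize}
\item $\varphi_m$ kills $a$;
\item if $S$ is a group of order at most $m$, then every homomorphism $\psi : S \to G$ that kills $a$ has an injective lift to $E_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q := G \times \Sym_m$, with first projection $\pr : Q \to G$, and let $b := \pr^* a$. Let $\pi : E_m \to Q$ be given by Lemma \ref{lem shift}. Then $\varphi_m := \pr \circ \pi$ is onto and kills $a$.

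Given $\psi$, choose an embedding $j : S \to \Sym_m$, by Cayley's theorem. Then $(\psi,j)$ identifies $S$ with a subgroup of $Q$, and $b|_S = \psi^* a = 0$. So $(\psi,j)$ lifts to a homomorphism $S \to E_m$, which is an injective lift of $\psi$.
\end{proof}

\begin{theorem} \label{thm general}
The class $\alpha$ has a splitting family $(X_i)_{i \in \N}$ which is an ind-variety, and whose members are smooth, affine and geometrically integral.
\end{theorem}

\begin{proof}
Define an increasing sequence of integers by $m_0 := 1$ and $m_{i+1} := m_i + \lvert E_{m_i} \rvert$, and put
$$X_i := X_{\varphi_{m_i}}.$$
These affine varieties are smooth and geometrically integral by Proposition \ref{prop lifting}. By Lemma \ref{lem universal}, $\varphi_{m_i}$ has an injective lift $E_{m_i} \to E_{m_{i+1}}$. Lemma \ref{lem closed} then gives a closed embedding $X_i \to X_{i+1}$.

Let $l/k$ be an extension. If $X_i(l) \neq \emptyset$, then $\rho_l$ factors through $\varphi_{m_i}$ by Proposition \ref{prop lifting}. Since $\varphi_{m_i}$ kills $a$, we get $\alpha_l = 0$.

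Conversely, suppose that $\alpha_l = \rho_l^* a = 0$. By (a), there is an open normal subgroup $N$ of $\Gamma_l$, contained in $\Ker(\rho_l)$, such that the induced map $\psi : \Gamma_l/N \to G$ kills $a$. Choose $i$ with $m_i \geq \lvert \Gamma_l/N \rvert$. By Lemma \ref{lem universal}, $\psi$ lifts to $E_{m_i}$, and hence so does $\rho_l$. By Proposition \ref{prop lifting}, $X_i(l) \neq \emptyset$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\begin{remark}
The device of iterating Cayley embeddings, so as to absorb all finite groups in one chain, goes back to P. Hall's construction of his universal locally finite group \cite{Hall}.
\end{remark}

We end by deducing the statements of \cite{DF} on Yoneda extensions. Let $d \geq 1$. Write $\Yext^n_{k,d}(B,C)$ for the group of classes of exact sequences $0 \to C \to F_1 \to \dots \to F_n \to B \to 0$ of finite $\Gamma_k$-modules killed by $d$. Splitting families for such a class are defined as in Section \ref{sec notation}.

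\begin{corollary} \label{cor ext}
Let $n \geq 2$ and $e \in \Yext^n_{k,d}(B,C)$, where $B$ or $C$ is free over $\Z/d\Z$. Then both conclusions of Theorem \ref{thm main} hold for $e$ in place of $\alpha$.
\end{corollary}

\begin{proof}
The duality $\Hom(-,\Z/d\Z)$ is exact and commutes with restriction, so we may take $B$ free. Then $\Hom(B,-)$ is exact. Applying it to an extension, and taking the image of $\id_B$ under the iterated connecting map, defines homomorphisms
$$t^n : \Yext^n_{k,d}(B,C) \longrightarrow H^n(k,\Hom(B,C)).$$
They commute with restriction to $l$ and with the long exact sequences in $C$. It suffices to show that they are bijective over every field, for then Theorem \ref{thm main} applied to $t^n(e)$ gives the result.

This is the usual effaceability argument, by induction on $n$. The map $t^0$ is the identity. For $n \geq 1$, each class on either side is killed by some embedding $C \to C'$ of finite $\Gamma_k$-modules killed by $d$. On the left, take $C' = F_1$. On the right, choose by (a) an open subgroup $N$ on which the class vanishes, let $C'$ be coinduced from the $N$-module $C$, and use Shapiro's lemma. Now, for any embedding $C \to C'$, the classes it kills form, on each side, the cokernel of the map induced by $C' \to C'/C$ in degree $n-1$. By induction, $t^n$ identifies these two subgroups. Hence $t^n$ is bijective.
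\end{proof}

\end{document}
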